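\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\N{{\bf N}}\def\Z{{\bf Z}}\def\R{{\bf R}}\def\Fp{{\bf F}_p}
\def\Lm{\Lambda}\def\Om{\Omega}\def\ep{\epsilon}\def\vt{\vartheta}
\def\cH{{\mathcal H}}\def\cI{{\mathcal I}}\def\cS{{\mathcal S}}\def\cT{{\mathcal T}}
\def\oC{\overline C}\def\tc{\tilde c}\def\hi{\hat\imath}

\title{At least $n$ closed geodesics on pinched Finsler $n$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent We prove that a compact Finsler manifold of dimension $n$, whose reversibility $\lambda$ and flag curvature $K$ satisfy $\left(\frac{\lambda}{\lambda+1}\right)^2<K\le1$, carries at least $n$ prime closed geodesics. No non-degeneracy is assumed. For even $n$ the bound is optimal and confirms Anosov's conjecture under this pinching condition. For odd $n$ we obtain the conjectured number $n+1$ unless some closed geodesic has nullity at least $2$. If there are finitely many prime closed geodesics, at least $2[\frac n2]$ of them are non-hyperbolic.
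\end{abstract}

\section{Introduction and main results}

We study the number of closed geodesics of a positively curved Finsler metric which may be degenerate. We begin with the terminology. Our Finsler manifolds are compact, connected and of dimension $n\ge2$.

\begin{definition}
A \emph{Finsler metric} on $M$ is a function $F:TM\to[0,\infty)$ which is smooth off the zero section and positively homogeneous of degree one on each fibre, and for which the fibrewise Hessian of $F^2$ is positive definite at every nonzero vector. Its \emph{reversibility} is $\lambda=\max\{F(-v)\mid F(v)=1\}$.
\end{definition}

Closed geodesics $c:S^1=\R/\Z\to M$ are non-constant, and $c^m(t)=c(mt)$. We call $c$ \emph{prime} if it is not of the form $d^m$ with $m\ge2$. Two closed geodesics are identified when they differ by a translation of the parameter. We write $P_c$ for the linearized Poincar\'e map and $\nu(c)=\dim\ker(P_c-I)$ for the nullity. The geodesic is \emph{hyperbolic} if $P_c$ has no eigenvalue of modulus one. The metric is \emph{bumpy} if $\nu(c)=0$ for all $c$.

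Katok \cite{Kat} found Finsler metrics on $S^n$ with exactly $2[\frac{n+1}2]$ prime closed geodesics (cf.\ \cite{Zil}), and these metrics have constant flag curvature $1$. Anosov \cite{Ano} conjectured that no Finsler metric on $S^n$ has fewer. Bangert and Long \cite{BaL} proved this for $n=2$. In higher dimensions much of the work concerns Rademacher's pinching condition \cite{Rad3}
\begin{equation}\label{pinch}
\left(\frac{\lambda}{\lambda+1}\right)^2<K\le1 .
\end{equation}
For bumpy metrics satisfying \eqref{pinch} the conjecture is a theorem of Wang \cite{Wan1}; see \cite{DLW,Liu} for extensions. Without bumpiness the known bounds under \eqref{pinch} are about half as large. Duan \cite{Dua} found three closed geodesics on $S^n$ for $n\ge3$. Wang \cite{Wan2} found $[\frac{n+1}2]$ on every $n$-manifold, and Duan, Qi and Xie \cite{DQX} extended this bound to dynamically convex hypersurfaces in $T^*S^n$. Most recently, Dong and Duan \cite{DoD} found $\frac n2+1$ on $S^n$ for even $n\ge4$. Duan and Xie \cite{DuX} reached $n$ closed geodesics on $S^n$, $n\ge4$, under the stronger condition $\left(\frac{2n-3}{n-1}\right)^2\left(\frac{\lambda}{\lambda+1}\right)^2<K\le1$.

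Our results are as follows.

\begin{theorem}\label{t:main}
Every Finsler $n$-manifold $(M,F)$ satisfying \eqref{pinch} carries at least $n$ prime closed geodesics.
\end{theorem}

\begin{theorem}\label{t:stab}
If $(M,F)$ satisfies \eqref{pinch} and has finitely many prime closed geodesics, then at least $2[\frac n2]$ of them are non-hyperbolic, and at least $n-3$ of them have irrational average index.
\end{theorem}

\begin{theorem}\label{t:odd}
Let $n$ be odd and let $(M,F)$ satisfy \eqref{pinch}. Then either there are at least $n+1$ prime closed geodesics, or there are exactly $n$ and one of them has an iterate of nullity at least $2$.
\end{theorem}

The curvature enters only through the Morse index $i$ and the average index $\hi$.

\begin{theorem}\label{t:index}
Theorems \ref{t:main}--\ref{t:odd} remain true when \eqref{pinch} is replaced by the following condition: the universal cover $\tilde M$ is homotopy equivalent to $S^n$, and every closed geodesic $c$ on $\tilde M$ satisfies
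\begin{equation}\label{hyp}
i(c)\ge n-2,\qquad \hi(c)>n-1 .
\end{equation}
\end{theorem}

\begin{remark}
Katok's metrics satisfy \eqref{pinch}. So for even $n$, Theorem \ref{t:main} and the first bound in Theorem \ref{t:stab} are optimal. The earlier bounds for non-hyperbolic closed geodesics under \eqref{pinch} were about $\frac n2$ \cite{Wan2,DoD}. For odd $n$, Theorem \ref{t:main} falls one short of Anosov's conjecture. We do find $n+1$ independent local cohomology classes, but two of them have the same degree, and we cannot exclude that one degenerate geodesic carries both. Nor do we settle the conjecture without a curvature or index condition.
\end{remark}

The proof works modulo a large prime $p$. We compare the loops of length less than $t$ with those of length less than $pt$. This gives a bounded integer-valued function $g$ with $g(t)\le g(pt)$. Where $g$ is maximal, equality holds, and equality determines the lengths at which certain cohomology classes of the loop space appear. From this we produce classes in $n$ different degrees, all carried by closed geodesics of almost the same length.

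Several ideas come from earlier work. \c Cineli, Ginzburg and G\"urel \cite{CGG} combined the Smith inequality with index recurrence to find $n$ closed orbits of dynamically convex Reeb flows on $S^{2n-1}$. Their argument uses the vanishing of symplectic homology and a gap in the indices, and neither is available here. The comparison of a sublevel set with its double, and the use of the equality case, occur for Riemannian metrics and $p=2$ in \cite{OAI} and \cite{CDZ}. Those papers also give a uniform filling estimate for loop spaces. Lemma \ref{l:fill} is a weaker estimate, which we prove for Finsler metrics and odd $p$; it is related to the loop products of \cite{GoH} and to the resonance theorem of \cite{HiR}. Section 3 is a variant of the common index jump theorem of Long and Zhu \cite{LoZ}. The Lusternik--Schnirelmann argument in Lemma \ref{l:carriers} goes back to \cite{Rad2}, and the use of a class of extreme degree to gain a geodesic is taken from \cite{Wan2}.

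We write $\N=\{1,2,\dots\}$, $[a]$ for the integer part of $a$, and $\|a\|$ for its distance to $\Z$. All homology and cohomology has coefficients in $\Fp$, where $p$ is an odd prime.

\section{Critical point theory for closed geodesics}

In Sections 2--4, $(\Sigma,F)$ is a Finsler $n$-manifold homotopy equivalent to $S^n$. We assume that it has finitely many prime closed geodesics, all of positive average index.

Let $\Lm$ be the space of $H^1$-loops in $\Sigma$, with its $S^1$-action, its energy $E(\gamma)=\frac12\int_0^1F(\dot\gamma)^2$ and its length $L$. Put
\[
\Lm_t=\{\gamma\in\Lm\mid \sqrt{2E(\gamma)}<t\},\qquad \Lm_\infty=\Lm .
\]
The lengths of closed geodesics form a discrete set, and $\Lm_{t+}$ denotes $\Lm_{t'}$ for $t'$ slightly larger than $t$. For a closed geodesic $c$ of length $t$ define
\[
C^*(c)=H^*(\Lm_t\cup S^1\cdot c,\Lm_t),\qquad
\oC^*(c)=H^*_{S^1}(\Lm_t\cup S^1\cdot c,\Lm_t),
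\]
where $H^*_{S^1}$ is Borel cohomology, a module over $H^*(BS^1)=\Fp[u]$. The inclusion $\Lm_t\subset\Lm_{t'}$ is a homotopy equivalence if no length lies in $[t,t')$, and
\begin{equation}\label{morse}
H^*(\Lm_{t+},\Lm_t)=\bigoplus_{L(c)=t}C^*(c),\qquad
H^*_{S^1}(\Lm_{t+},\Lm_t)=\bigoplus_{L(c)=t}\oC^*(c).
\end{equation}

\begin{proposition}[cf.\ \cite{GrM}, \cite{Rad1}, \cite{BaL}]\label{p:local}
Let $c$ be the $m$-th iterate of a prime closed geodesic, and put $i=i(c)$, $\nu=\nu(c)$.

{\rm(i)} $C^q(c)=0$ unless $i\le q\le i+\nu+1$, and $\dim C^*(c)$ is bounded independently of $c$.

{\rm(ii)} Suppose $p\nmid m$. Then $u$ acts as zero on $\oC^*(c)$, and $\dim C^q(c)=\dim\oC^q(c)+\dim\oC^{q-1}(c)$. Moreover $\oC^q(c)=0$ unless $i\le q\le i+\nu$. If $\oC^{i}(c)\ne0$, or $\oC^{i+\nu}(c)\ne0$, or $\nu\le1$, then $\dim\oC^*(c)\le1$.
\end{proposition}

These facts are usually stated with rational coefficients, so we recall why they hold over $\Fp$. Near $S^1\cdot c$ the pair defining $C^*(c)$ is $S^1\times_{\Z_m}(W,W^-)$. By the shifting theorem, $H^q(W,W^-)$ is the critical group in degree $q-i$ of $E$ on a $\nu$-dimensional characteristic manifold. Only finitely many such critical groups occur among all iterates \cite{GrM}. The exact sequence of a mapping torus now gives (i). If $p\nmid m$, then $\oC^*(c)=H^*(W,W^-)^{\Z_m}$ and $u$ restricts to zero in $H^*(B\Z_m)$. Over any field, a critical group in degree $0$ or $\nu$ is nonzero only at a local minimum or maximum, and then the total dimension is one \cite[Ch.\ I]{Cha}. This gives (ii).

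Fix a constant loop $x_0$. For $Y=\Lm_t$ write $\tilde H^*(Y)=H^*(Y,x_0)$ and $\cH^*(Y)=H^*_{S^1}(Y,x_0)$. We have the Gysin sequence
\begin{equation}\label{gysin}
\cdots\to\cH^{q-2}(Y)\xrightarrow{\ u\ }\cH^q(Y)\xrightarrow{\ \varphi\ }\tilde H^q(Y)\xrightarrow{\ \psi\ }\cH^{q-1}(Y)\xrightarrow{\ u\ }\cdots ,
\end{equation}
and we put $\Delta=\varphi\psi$. For finite $t$ the space $\tilde H^*(\Lm_t)$ is finite-dimensional, so $\cH^*(\Lm_t)$ is a finitely generated $\Fp[u]$-module. Let
\[
\cI=\{l\in\N\mid (l-1)(n-1)\hbox{ is even}\},\qquad \cI(t)=\{l\in\cI\mid l\le t\}.
\]
Since $p$ is odd, $l\in\cI$ if and only if $pl\in\cI$.

\begin{proposition}[cf.\ \cite{Goo}, {\cite[\S3.1]{Lod}}, \cite{Men}]\label{p:loop}
The space $\tilde H^*(\Lm)$ has a basis $\{a_l,b_l\}_{l\in\cI}$ with
\[
\deg a_l=l(n-1),\qquad \deg b_l=l(n-1)+1,\qquad \Delta b_l=l\,a_l .
\]
The image of $\varphi$ contains every $a_l$, and every $b_l$ with $p\mid l$.
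\end{proposition}

Indeed, by \cite{Goo} the sequence \eqref{gysin} is dual to the Connes sequence of the chain algebra of $\Om S^n$, which is quasi-isomorphic to the tensor algebra on one generator of degree $n-1$. Its reduced mixed complex is equivalent to a direct sum over $l\in\N$ of two-dimensional ones, with Hochschild differential $1-\varsigma$ and Connes operator $1+\varsigma+\dots+\varsigma^{l-1}$, where $\varsigma=(-1)^{(l-1)(n-1)}$. Note that $\deg a_l\equiv n-1$ and $\deg b_l\equiv n\pmod 2$, and that all these degrees are distinct.

For $0\ne z\in\tilde H^*(\Lm)$, let $\ell(z)\ge0$ be the number such that $z|_{\Lm_t}\ne0$ exactly when $t>\ell(z)$. Put
\begin{gather*}
A(t)=\{l\in\cI\mid \ell(a_l)<t\},\qquad B(t)=\{l\in\cI\mid \ell(b_l)<t\},\\
g(t)=\dim\tilde H^*(\Lm_t)-2\,\#A(t).
\end{gather*}

We use the localization theorem in the following form.

\begin{proposition}\label{p:loc}
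For $0<t\le\infty$ there are degree-preserving $\Fp[u]$-linear maps
\[
\Phi_t:\cH^*(\Lm_{pt})\to\tilde H^*(\Lm_t)\otimes\Fp[u]
\]
which commute with restriction. For finite $t$, $\Phi_t$ is bijective in all large degrees.
\end{proposition}

\begin{proof}
Write $H^*(B\Z_p)=\Fp[u,e]/(e^2)$ with $\deg e=1$. For an $S^1$-pair $Y$, the Leray--Hirsch theorem for the circle bundle between the two Borel constructions gives $H^*_{\Z_p}(Y)=H^*_{S^1}(Y)\oplus eH^*_{S^1}(Y)$. Thus $H^*_{S^1}(Y)=H^*_{\Z_p}(Y)/eH^*_{\Z_p}(Y)$ naturally. If $\Z_p$ acts trivially, the last group is $H^*(Y)\otimes\Fp[u]$. The map $\gamma\mapsto\gamma^p$ identifies $\Lm_t$ with the fixed set of $\Z_p$ in $\Lm_{pt}$, and we let $\Phi_t$ be restriction to this set. For finite $t$, $\Lm_{pt}$ is $\Z_p$-homotopy equivalent to a finite-dimensional manifold of geodesic polygons. Hence restriction to the fixed set is bijective on $H^q_{\Z_p}$ for large $q$ \cite[Ch.\ VII]{Bre}.
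\end{proof}

\section{Index iteration theory for closed geodesics}

For a closed geodesic $c$ on $\Sigma$, let $\Theta_c=\{\vt\in[0,1)\mid e^{2\pi\sqrt{-1}\vt}\hbox{ is an eigenvalue of }P_c\}$. Recall that $\hi(c)=\lim_{m\to\infty} i(c^m)/m$.

\begin{theorem}[cf.\ \cite{Bot}, {\cite[Ch.\ 9, 10 and 12]{Lon}}]
There is a function $I_c:[0,1)\to\N\cup\{0\}$, locally constant off $\Theta_c$, such that
\[
i(c^m)=\sum_{l=0}^{m-1}I_c(l/m),\qquad \hi(c)=\int_0^1I_c .
\]
Moreover $\hi(c^m)=m\hi(c)$, and
\begin{equation}\label{band}
\hi(c)-(n-1)\le i(c)\le i(c)+\nu(c)\le\hi(c)+(n-1).
\end{equation}
\end{theorem}

Together with Proposition \ref{p:local}, this gives
\begin{equation}\label{supp}
C^q(c)\ne0\quad\Longrightarrow\quad \hi(c)-(n-1)\le q\le\hi(c)+n .
\end{equation}

We need an index jump at which the numbers of iterations are prime to $p$. It will follow from the next two lemmas.

\begin{lemma}\label{l:jump}
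There is $\delta_c>0$ such that, whenever $\|m\vt\|<\delta_c$ for all $\vt\in\Theta_c$,
\[
|i(c^{m+1})-i(c)-m\hi(c)|<\tfrac12 .
\]
\end{lemma}

\begin{proof}
Let $0=\vt_0<\dots<\vt_a=1$ be the points of $\Theta_c\cup\{0,1\}$. Let $I_j$ be the value of $I_c$ on $(\vt_{j-1},\vt_j)$, and let $e_j$ be the integer nearest to $m\vt_j$. If $\delta_c<\min(\vt_1,1-\vt_{a-1})$, then $e_j<(m+1)\vt_j<e_j+1$ for $0<j<a$. So none of the points $l/(m+1)$, $1\le l\le m$, equals a $\vt_j$, and exactly $e_j-e_{j-1}$ of them lie in $(\vt_{j-1},\vt_j)$. Hence $i(c^{m+1})-i(c)=\sum I_j(e_j-e_{j-1})$. This differs from $m\hi(c)=\sum I_j(m\vt_j-m\vt_{j-1})$ by at most $2\delta_c\sum I_j$.
\end{proof}

\begin{lemma}\label{l:rec}
Let $V\subset\R$ be finite and $0<\delta<\frac12$. There is $k_0\in2\N$ with $\|k_0v\|<\delta/2$ for all $v\in V$. For every $p$, the set of $\kappa\in2\N$ with $\|\kappa v\|<\delta/(2p)$ for all $v\in V$ is infinite and has bounded gaps. For such $\kappa$ and $k=k_0+p\kappa$, we have $\|kv\|<\delta$, and the integers nearest to $kv$ and to $k_0v$ are congruent modulo $p$.
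\end{lemma}

\begin{proof}
The orbit of $0$ under a translation of a torus returns to each neighbourhood of $0$ with bounded gaps. This gives the first two assertions. The last one follows from $kv=k_0v+p(\kappa v)$.
\end{proof}

\section{Cohomology of the sublevel sets}

We show here that $g$ is bounded and that $g(t)\le g(pt)$. For the first statement we start with the space $\Om$ of loops based at $x_0$.

Paths are of class $H^1$, products denote concatenation, and a bar denotes reversal. For a space $Y$ of paths or of pairs of paths, $Y^t$ is the subset on which the total length is less than $t$. A map or homotopy is called \emph{controlled} if it increases length by at most a constant.

The inclusion $\Lm_t\subset\Lm^t$ is a weak homotopy equivalence (cf.\ \cite[\S2]{GoH}). To see this, deform a compact family of loops into geodesic polygons, without increasing $L$ or $E$. Then change the times $\tau_j$ spent on the sides linearly, until they are almost proportional to the side lengths $l_j$. The energy $\frac12\sum l_j^2/\tau_j$ is convex in the times, so loops in $\Lm_t$ stay there. In the same way, $\Om^t$ has the weak homotopy type of a finite-dimensional manifold.

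Choose a closed coordinate ball $D\not\ni x_0$, and let $U$ be the complement in $\Sigma$ of a smaller concentric closed ball. Then $\overline U$ is contractible. Choose continuous families of paths $\alpha_w$ ($w\in\overline U$) and $\alpha'_w$ ($w\in D$) from $x_0$ to $w$. Their lengths are bounded. Define $\xi:\partial D\to\Om$ by $\xi(w)=\alpha'_w\bar\alpha_w$. By the Wang sequence of the path fibration, the Pontryagin algebra is
\[
H_*(\Om)=\Fp[x],\qquad x=\xi_*[\partial D].
\]
Let $\mu_j$ be the infimum of those $t$ for which $x^j$ comes from $H_*(\Om^t)$. Then $\mu_j\to\infty$ and $\mu_{i+j}\le\mu_i+\mu_j$. In particular the limit
\[
s_0=\lim_{j\to\infty}\frac{\mu_j}{j(n-1)}\ge0
\]
exists. It may depend on $p$.

\begin{lemma}\label{l:fill}
Let $\rho(t)$ be the infimum of those $b\ge0$ for which $H_*(\Om^t)\to H_*(\Om^{t+b})$ and $H_*(\Om^t)\to H_*(\Om)$ have the same kernel. Then $\sup_{t'\le t}\rho(t')=o(t)$ as $t\to\infty$.
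\end{lemma}

\begin{proof}
The constants $c_1,c_2,c_3$ below depend only on the choices already made. Let $y\in H_q(\Om^t)$ vanish in $H_q(\Om)$.

Let $Z$ be the space of pairs of paths $(\gamma_1,\gamma_2)$, where $\gamma_1$ runs from $x_0$ to some point $w$ and $\gamma_2$ runs from $w$ to $x_0$. Write $Z_O$ for the subset where $w\in O$. The maps $\iota_0(\gamma)=(x_0,\gamma)$ and $\iota_1(\gamma)=(\gamma,x_0)$ from $\Om^t$ to $Z_U^t$ are homotopic in $Z^t$, by moving the cutting point along $\gamma$. So $\iota_{1*}y-\iota_{0*}y$ is the boundary of a class in
\[
H_{q+1}(Z^t,Z^t_U)\cong H_{q+1}(Z^t_D,Z^t_{D\cap U}).
\]
The map $(w,\omega_1,\omega_2)\mapsto(\omega_1\alpha'_w,\bar\alpha'_w\omega_2)$ is a fibre homotopy equivalence $D\times\Om\times\Om\to Z_D$, with controlled inverse and homotopies. After the level is raised by a constant, our class is therefore the image of $[D]\times z$ for some $z\in H_*((\Om\times\Om)^{t+c_1})$.

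Now apply the controlled map $Z_U\to\Om\times\Om$ given by $(\gamma_1,\gamma_2)\mapsto(\gamma_1\bar\alpha_w,\alpha_w\gamma_2)$. We obtain
\begin{equation}\label{cut}
y\times1-1\times y=f_*([\partial D]\times z)\quad\hbox{in }H_*(\Om^{t+c_2}\times\Om),
\end{equation}
where $f(w,\omega_1,\omega_2)=(\omega_1\xi(w),\overline{\xi(w)}\,\omega_2)$. Write the image of $z$ in $H_*(\Om^{t+c_1})\otimes H_*(\Om)$ as $\sum_jz_j\otimes x^j$. The class $[\partial D]$ is primitive, $\bar\xi_*[\partial D]=-x$, and $1\times y=0$ in \eqref{cut}. Hence \eqref{cut} reads $y\otimes1=\sum_j(\pm z_jx\otimes x^j\pm z_j\otimes x^{j+1})$. Comparing coefficients gives
\begin{equation}\label{div}
y=\pm z_0x,\qquad z_{j-1}=\pm z_jx\quad(j\ge1)\qquad\hbox{in }H_*(\Om^{t+c_2}).
\end{equation}

Next, $(\Om\times\Om)^{t+c_1}$ is contained in the union of $\Om^{t+c_1-\mu_j}\times\Om$ and $\Om^{t+c_1}\times\Om^{\mu_j}$. So $z$ vanishes in
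\[
H_*(\Om^{t+c_1},\Om^{t+c_1-\mu_j})\otimes H_*(\Om,\Om^{\mu_j}).
\]
Since $x^j\ne0$ in $H_*(\Om,\Om^{\mu_j})$, the class $z_j$ comes from a class $y_j\in H_*(\Om^{t+c_1-\mu_j})$.

Fix $a$ with $\mu_a>c_1$, and represent $x^{a+1}$ by $x'\in H_*(\Om^{\mu_{a+1}+1})$. The class $x'$ agrees with the product of $a+1$ copies of $x$ at some level depending only on $a$. By \eqref{div}, there is thus a number $B_a$, independent of $y$ and $t$, with
\[
y=\pm y_ax'\quad\hbox{in }H_*(\Om^{t+B_a}).
\]
As $\Fp[x]$ has no zero divisors, $y_a$ vanishes in $H_*(\Om)$. Using $\mu_{a+1}\le\mu_a+\mu_1$, we conclude that
\[
\rho(t)\le\max\{B_a,\ \rho(t+c_1-\mu_a)+c_3\},\qquad c_3=c_1+\mu_1+2 .
\]
Here $\rho(t)=0$ for $t\le0$. By induction, $\rho(t)\le B_a+c_3\bigl(1+t/(\mu_a-c_1)\bigr)$ for $t>0$. Since $\mu_a$ can be taken arbitrarily large, the lemma follows.
\end{proof}

\begin{lemma}\label{l:free}
Given $R,\eta>0$, the following holds for all large $q$ and all $0<t\le Rq$.

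{\rm(i)} If $t\le(s_0-\eta)q$, then $H_q(\Lm_t)\to H_q(\Lm_{t+\eta q})$ is zero.

{\rm(ii)} If $t\ge(s_0+\eta)q$, then $H_q(\Lm,\Lm_t)\to H_q(\Lm,\Lm_{t+\eta q})$ is zero.
\end{lemma}

\begin{proof}
Both statements hold for $\Om$ and its length sublevel sets. In case (i), the map $H_q(\Om^t)\to H_q(\Om)$ is zero. In case (ii) it is onto, so $H_q(\Om,\Om^t)$ is the kernel of $H_{q-1}(\Om^t)\to H_{q-1}(\Om)$. In both cases Lemma \ref{l:fill} applies.

Let $Y\subset\Lm$ be the set of loops starting in $U$. Consider the exact sequences
\begin{gather*}
H_q(Y^t)\to H_q(\Lm^t)\to H_q(\Lm^t,Y^t),\\
H_q(Y,Y^t)\to H_q(\Lm,\Lm^t)\to H_q(\Lm,\Lm^t\cup Y).
\end{gather*}
Conjugation by $\alpha_w$ and by $\alpha'_w$ gives controlled fibre homotopy trivializations of the evaluation map $\Lm\to\Sigma$ over $U$ and over $D$. Together with excision, this shows that the outer terms are isomorphic, up to bounded shifts of $t$, to $H_q(\Om^t)$ and $H_{q-n}(\Om^t)$ in the first sequence, and to $H_q(\Om,\Om^t)$ and $H_{q-n}(\Om,\Om^t)$ in the second.

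Take a class in a middle term. Its image in the right term vanishes when $t$ is raised by $\eta q/3$. It then comes from the left term, and so it vanishes when $t$ is raised by $\eta q/3$ once more.
\end{proof}

Let $\cS$ be the finite set of the ratios $L(c)/\hi(c)$ of closed geodesics, and put
\[
W_q=\bigcup_{s\in\cS}[\,s(q-n-1),\ s(q+n+1)\,].
\]
We call $c$ \emph{resonant} if $L(c)/\hi(c)=s_0$.

\begin{proposition}\label{p:res}
We have $s_0\in\cS$. For all large $q$ and all positive $t\notin W_q$,
\[
H^q(\Lm_t)=0\ \hbox{ if }t<s_0q,\qquad
H^q(\Lm,\Lm_t)=H^{q+1}(\Lm,\Lm_t)=0\ \hbox{ if }t>s_0q .
\]
\end{proposition}

\begin{proof}
By \eqref{supp}, a closed geodesic whose length is not in $W_q$ has $C^{q-1}=C^q=C^{q+1}=0$. So, as $t$ varies in a component $J$ of $(0,\infty)\setminus W_q$, the inclusions induce isomorphisms on each of the three groups in the statement. The lengths of the components are bounded below by a fixed positive multiple of $q$, and their finite endpoints are $O(q)$.

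Apply Lemma \ref{l:free} with $\eta$ small and $R$ large. An isomorphism which is zero has zero domain. Hence the first group vanishes on $J$ if $J$ contains an interval of length $3\eta q$ to the left of $s_0q$. The other two vanish on $J$ if $J$ contains such an interval to the right of $s_0q$.

Suppose $s_0\notin\cS$. If $s_0>0$, both conclusions hold on the component containing $s_0q$. If $s_0=0$, both hold on the first component, since $\Lm_t\simeq\Sigma$ for small $t$. In either case $H^q(\Lm)=0$ for all large $q$, contrary to Proposition \ref{p:loop}. Thus $s_0\in\cS$. Every component now lies on one side of $s_0q$, and the assertion follows.
\end{proof}

\begin{corollary}\label{c:bdd}
{\rm(i)} Let $z=a_l$ or $b_l$ with $l$ large, and $q=\deg z$. Then $\ell(z)$ is the length of a resonant closed geodesic $c$ with $C^q(c)\ne0$.

{\rm(ii)} The function $g$ is bounded.
\end{corollary}

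\begin{proof}
By Proposition \ref{p:res}, $|\ell(z)/s_0-q|\le n+1$. By \eqref{morse}, some $c$ of length $\ell(z)$ has $C^q(c)\ne0$. For large $q$, \eqref{supp} forces $c$ to be resonant. This proves (i), and shows that $\#B(t)-\#A(t)$ is bounded.

Only boundedly many closed geodesics satisfy \eqref{supp} for a given $q$. So $\dim H^q(\Lm_t)$ is bounded uniformly in $q$ and $t$, by Proposition \ref{p:local}. For given $t$, only boundedly many $q$ have $t\in W_q$. For all other large $q$, the map $H^q(\Lm)\to H^q(\Lm_t)$ is onto, by Proposition \ref{p:res}. Hence $\dim\tilde H^*(\Lm_t)=\#A(t)+\#B(t)+O(1)$, and (ii) follows.
\end{proof}

\begin{proposition}\label{p:smith}
For all $t>0$ we have $g(t)\le g(pt)$. Suppose that $g(t)=g(pt)$, and let $T$ be the torsion submodule of $\cH^*(\Lm_{pt})$. Then:

{\rm(i)} $T$ vanishes in the degrees $q\equiv n\pmod2$.

{\rm(ii)} $\#A(t)\le\#\{l\mid pl\in A(pt)\}$. If equality holds here, then $\varphi$ is injective on $T$.

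{\rm(iii)} $\#B(t)\ge\#\{l\mid pl\in B(pt)\}$.
\end{proposition}

\begin{proof}
Put $\cH=\cH^*(\Lm_{pt})$ and $\tau=\dim T/uT$. Since $T\cap u\cH=uT$, the map $\varphi$ identifies $T/uT$ with $\varphi(T)$. By Proposition \ref{p:loc}, the kernel of $\Phi_t$ is $T$, and the rank of $\cH$ is $\dim\tilde H^*(\Lm_t)$. By \eqref{gysin},
\[
\dim\tilde H^*(\Lm_{pt})=\dim\cH/u\cH+\dim\ker u=\dim\tilde H^*(\Lm_t)+2\tau .
\]
Therefore
\begin{equation}\label{gdiff}
g(pt)-g(t)=2\bigl(\tau-\#A(pt)+\#A(t)\bigr).
\end{equation}

Let $Q\subset\cH$ be the image of the part of $\cH^*(\Lm)$ in degrees congruent to $n-1$ modulo $2$. By Proposition \ref{p:loop}, $\dim\varphi(Q)=\#A(pt)$. Since $\Phi_\infty$ preserves degrees, $\Phi_t(Q)$ lies in the free module generated by the classes $a_l|_{\Lm_t}$, $l\in A(t)$. So $Q/(Q\cap T)$ can be generated by $\#A(t)$ elements. It follows that
\[
\#A(pt)\le\#A(t)+\dim\varphi(Q\cap T)\le\#A(t)+\tau .
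\]
With \eqref{gdiff}, this proves $g(t)\le g(pt)$.

Suppose now that $g(t)=g(pt)$. Then $\tau=\#A(pt)-\#A(t)$ and $\varphi(T)=\varphi(Q\cap T)$. So $T$ is generated in degrees congruent to $n-1$, which gives (i).

Consider the classes $\psi b_l$ in $\cH$, for $l\in A(pt)$ with $p\nmid l$. They are killed by $u$, and their images $l\,a_l$ under $\varphi$ are independent. So their number is at most $\tau$. This is the inequality in (ii). In the case of equality they generate $T$. Then $T\cap\ker\varphi=uT=0$.

Finally, for each $l$ with $pl\in B(pt)$, lift $b_{pl}$ to $\cH^*(\Lm)$ and restrict the lift to $\Lm_{pt}$. These classes are independent modulo $u\cH$, and by (i) they lie in a torsion-free submodule. Hence they are independent over $\Fp[u]$. The map $\Phi_t$ embeds their span in the free module generated by the classes $b_l|_{\Lm_t}$, $l\in B(t)$. This proves (iii).
\end{proof}

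\section{Proof of the main theorems}

Suppose that $(M,F)$ satisfies \eqref{pinch}. By Rademacher's results (\cite{Rad3} and \cite[Lemma 2]{Rad4}), $\tilde M$ is compact and homotopy equivalent to $S^n$, and every closed geodesic on $\tilde M$ has $i\ge n-1$ and $\hi>n-1$. So the condition of Theorem \ref{t:index} holds. From now on we use only that condition, together with the following assumption.

\medskip\noindent{\bf(F)} {\it $(M,F)$ has finitely many prime closed geodesics $c_1,\dots,c_r$.}\medskip

Let $\Sigma=\tilde M$, and let $\Gamma$ be the finite group of covering transformations. For each $j$ choose a prime closed geodesic $\tc_j$ on $\Sigma$ which covers $c_j$. The prime closed geodesics on $\Sigma$ are the $\Gamma$-translates of $\tc_1,\dots,\tc_r$. So Sections 2--4 apply. Translates have the same length, indices and critical modules. Put $L_j=L(\tc_j)$ and $\hi_j=\hi(\tc_j)$.

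The ratio $s_0$ may depend on $p$, so we first make choices which suit every element of $\cS$. For $s\in\cS$ put $w_{s,j}=L_j/((n-1)s)$. Choose the following, in this order.

\begin{itemize}
\item A number $\sigma\in(0,1)$ with $\hi_j>(1+\sigma)(n-1)$ for all $j$.
\item A number $\ep\in(0,\sigma/4)$ with $2\ep<w_{s,j}$ for all $s,j$. We also require $(n-1)\ep$ to be less than $\frac12$, and less than the reciprocal of the denominator of each rational $\hi_j$.
\item A number $\delta\in(0,\frac12)$ with $\delta w_{s,j}<\ep$ and $2\delta<\delta_{\tc_j}$ for all $s,j$.
\item An integer $k_0$ as in Lemma \ref{l:rec}, for the set $V$ of all numbers $1/w_{s,j}$ and all numbers $(n-1)\vt/\hi_j$ with $\vt\in\Theta_{\tc_j}$.
\item A prime $p$ larger than $k_0$, $8/\sigma$, $\#\Gamma$, and each of the integers nearest to $k_0/w_{s,j}$. These integers are positive, because $\delta w_{s,j}<\ep<k_0$.
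\end{itemize}

Now $s_0$ is determined. Multiply $F$ by a constant so that $s_0=1/(n-1)$. Then $L_j=w_{s_0,j}$ for all $j$. A resonant geodesic has $\hi=(n-1)L$, and so $L>1+\sigma$. By Corollary \ref{c:bdd} and \eqref{supp}, all large $l\in\cI$ satisfy
\begin{equation}\label{crude}
l-2\le\ell(a_l)\le l+1,\qquad l-1\le\ell(b_l)\le l+2 .
\end{equation}

The function $g$ is bounded, integer-valued, and constant on each interval $(t,t']$ between consecutive lengths. So it takes its maximum on an open interval $J$. By Proposition \ref{p:smith},
\begin{equation}\label{stable}
g(t/p)=g(t)=g(pt)\qquad\hbox{for }t\in\cT:=\bigcup_{j\ge1}p^jJ .
\end{equation}
For large $t\in\cT$, insert \eqref{crude} into parts (ii) and (iii) of that proposition. Since $2/p<\sigma/4$, we get
\begin{equation}\label{sharp}
\#A(t)\le\#\cI(t+\sigma/4),\qquad \#B(t)\ge\#\cI(t-\sigma/4).
\end{equation}

The set $\cT$ contains arbitrarily long intervals. So Lemma \ref{l:rec} gives arbitrarily large even integers $k=k_0+p\kappa$ with $[k-2,k+2]\subset\cT$. Fix a sufficiently large one. Let $m_j$ be the integer nearest to $k/L_j$, and put
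\[
d=k(n-1),\qquad X_-=\Lm_{k-\ep},\qquad X_+=\Lm_{k+\ep}.
\]
Our choices have the following consequences.

\begin{itemize}
\item[(a)] The numbers $k-1$, $k$, $m_1,\dots,m_r$ are prime to $p$. We have $|m_jL_j-k|<\ep$. The closed geodesics with length in $[k-\ep,k+\ep]$ are the translates of the $\tc_j^{\,m_j}$.
\item[(b)] The length of a resonant geodesic differs from $k$ either by less than $\ep$ or by more than $1+\sigma/2$. It differs from $\kappa$ either by less than $\ep/p$ or by more than $1$.
\item[(c)] If $|L(c)-k|\le3$ and $C^q(c)\ne0$ for some $q$ with $|q-d|\le n$, then $c$ is resonant.
\item[(d)] If $\tc_j$ is resonant, then $|m_j\hi_j-d|<(n-1)\ep<\frac12$, and
\begin{gather}
d-(n-1)\le i(\tc_j^{\,m_j})\le i(\tc_j^{\,m_j})+\nu(\tc_j^{\,m_j})\le d+(n-1),\label{mid}\\
i(\tc_j^{\,m})\ge d+n-2\qquad\hbox{for all }m>m_j.\label{high}
\end{gather}
\end{itemize}

Here (a) and (b) come from Lemma \ref{l:rec}, and (c) follows from \eqref{supp} because $k$ is large. The estimate \eqref{mid} follows from \eqref{band}. For \eqref{high}, note that $\|m_j\vt\|<2\delta$ for $\vt\in\Theta_{\tc_j}$. Lemma \ref{l:jump} and \eqref{hyp} give $i(\tc_j^{\,m_j+1})=d+i(\tc_j)\ge d+n-2$. For $m\ge m_j+2$, \eqref{band} gives $i(\tc_j^{\,m})>d-\frac12+2\hi_j-(n-1)>d+n-2$.

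Since $k$ is even, $k-1$ and $k+1$ belong to $\cI$.

\begin{lemma}\label{l:birth}
We have
\begin{gather*}
A(k-\ep)=\cI(k-2),\qquad A(k+\ep)\supset\cI(k),\\
B(k-\ep)=\cI(k-1),\qquad B(k+\ep)=\cI(k+1).
\end{gather*}
Moreover, $\varphi$ is injective on the torsion submodule of $\cH^*(X_-)$.
\end{lemma}

\begin{proof}
Put $t_-=k-1-\sigma/2$ and $t_+=k+1+\sigma/2$. By (b) and Corollary \ref{c:bdd}, the sets $A(t)$ and $B(t)$ are constant on $[t_-,k-\ep]$ and on $[k+\ep,t_+]$. From \eqref{crude} we obtain
\[
A(k-\ep)\supset\cI(k-2),\quad A(t_+)\supset\cI(k),\quad
B(t_-)\subset\cI(k-1),\quad B(k+\ep)\subset\cI(k+1).
\]
From \eqref{sharp} we obtain
\[
\#A(t_-)\le\#\cI(k-2),\qquad \#B(k-\ep)\ge\#\cI(k-1),\qquad \#B(t_+)\ge\#\cI(k+1).
\]
This proves the four relations.

Let $t=(k-\ep)/p$. Then $g(t)=g(pt)$ by \eqref{stable}. Since $2\le k_0<p$, we have $\{l\mid pl\in A(pt)\}=\cI(\kappa)$. For $l\in\cI(\kappa)$, \eqref{crude} gives $\ell(a_l)\le\kappa+1$. By (b) and Corollary \ref{c:bdd}, this implies $\ell(a_l)<\kappa+\ep/p<t$. Thus $\cI(\kappa)\subset A(t)$, and equality holds in Proposition \ref{p:smith}(ii).
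\end{proof}

\begin{lemma}\label{l:tower}
There is a class $\beta\in\cH^{d-n+2}(X_-)$ with $\varphi\beta=b_{k-1}|_{X_-}$. For any such $\beta$ and any $0\le i\le n-3$, the class $u^i\beta$ is not the restriction of a class in $\cH^*(X_+)$.
\end{lemma}

\begin{proof}
On $X_-$, the class $\psi b_{k-1}$ is killed by $u$, and its image $(k-1)a_{k-1}$ under $\varphi$ is zero by Lemma \ref{l:birth}. By the last part of that lemma, $\psi b_{k-1}=0$ on $X_-$. So $\beta$ exists by \eqref{gysin}. Note that $\varphi\beta\ne0$, since $k-1\in B(k-\ep)$.

Let $q\equiv n\pmod 2$ and $d-n+2\le q\le d+n-4$. We claim that
\begin{equation}\label{udiv}
\cH^q(X_+)=u\,\cH^{q-2}(X_+).
\end{equation}
Since $k$ is large, $k+3\notin W_q$ and $k+3>s_0q$. So $H^{q+1}(\Lm,\Lm_{k+3})=0$ by Proposition \ref{p:res}. By (c) and \eqref{high}, no closed geodesic with length in $[k+\ep,k+3)$ has $C^{q+1}\ne0$. Hence $H^{q+1}(\Lm,X_+)=0$, and $H^q(\Lm)\to H^q(X_+)$ is onto.

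Thus $\tilde H^q(X_+)$ is either zero or spanned by a class $b_l$ with $l\in\{k-1,k\}\cap\cI$. In the second case $\Delta b_l=l\,a_l\ne0$ on $X_+$, by (a) and Lemma \ref{l:birth}. So $\psi$ is injective on $\tilde H^q(X_+)$, and \eqref{udiv} follows from \eqref{gysin}.

Suppose that $u^i\beta$ extends to $X_+$ for some $i\le n-3$. Applying \eqref{udiv} $i+1$ times, we can write the extension as $u^{i+1}\gamma$. Then $\beta-u\gamma|_{X_-}$ is a torsion class of degree congruent to $n$. It vanishes by \eqref{stable} and Proposition \ref{p:smith}(i). This contradicts $\varphi\beta\ne0$.
\end{proof}

Let $\theta\in H_{S^1}^{d-n+3}(X_+,X_-)$ be the coboundary of $\beta$. By Lemma \ref{l:tower},
\begin{equation}\label{theta}
u^i\theta\ne0\qquad\hbox{for }0\le i\le n-3 .
\end{equation}

\begin{lemma}\label{l:carriers}
There are pairwise distinct $j_1,\dots,j_n\in\{1,\dots,r\}$ such that the geodesics $\gamma_a=\tc_{j_a}^{\,m_{j_a}}$ are resonant and satisfy
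\[
\oC^{\,d-n-1+2a}(\gamma_a)\ne0\qquad(1\le a\le n).
\]
Moreover $L(\gamma_2)<\dots<L(\gamma_{n-1})$.
\end{lemma}

\begin{proof}
By (a), Proposition \ref{p:local}(ii) applies to all closed geodesics with length in $[k-\ep,k+\ep]$.

For $0\le i\le n-3$, let $t_i\in[k-\ep,k+\ep]$ be the largest number for which $u^i\theta$ vanishes on $(\Lm_{t_i},X_-)$. By \eqref{theta}, $t_i<k+\ep$. The restriction of $u^i\theta$ to $(\Lm_{t_i+},X_-)$ is nonzero and comes from $H^{d-n+3+2i}_{S^1}(\Lm_{t_i+},\Lm_{t_i})$. By \eqref{morse}, some $\tc_j^{\,m_j}$ of length $t_i$ has $\oC^{\,d-n+3+2i}\ne0$. We take it as $\gamma_{i+2}$; it is resonant by (c). Since $u$ acts as zero on $H^*_{S^1}(\Lm_{t_i+},\Lm_{t_i})$, the class $u^{i+1}\theta$ vanishes on $(\Lm_{t_i+},X_-)$. So $t_0<\dots<t_{n-3}$. In particular $j_2,\dots,j_{n-1}$ are distinct.

By Lemma \ref{l:birth}, both $\ell(a_{k-1})$ and $\ell(b_{k+1})$ lie in $[k-\ep,k+\ep)$. Corollary \ref{c:bdd} gives resonant geodesics $\gamma_1$ and $\gamma_n$ of the form $\tc_j^{\,m_j}$ with
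\[
C^{d-n+1}(\gamma_1)\ne0,\qquad C^{d+n}(\gamma_n)\ne0 .
\]
By \eqref{mid} and Proposition \ref{p:local}, $i(\gamma_1)=d-n+1$ and $\oC^{\,d-n+1}(\gamma_1)\ne0$. Likewise $i(\gamma_n)+\nu(\gamma_n)=d+n-1$ and $\oC^{\,d+n-1}(\gamma_n)\ne0$. So $\oC^*(\gamma_1)$ and $\oC^*(\gamma_n)$ are one-dimensional. The $n$ degrees $d-n-1+2a$ are distinct, so $j_1$ and $j_n$ differ from each other and from $j_2,\dots,j_{n-1}$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:main}]
If (F) fails, there is nothing to prove. Otherwise $r\ge n$ by Lemma \ref{l:carriers}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:stab}]
If $c_{j_a}$ is hyperbolic, then so is $\gamma_a$. In that case $I_{\gamma_a}$ is constant, so $i(\gamma_a)=\hi(\gamma_a)$ and $\nu(\gamma_a)=0$. By (d), $i(\gamma_a)=d$. Hence $\oC^*(\gamma_a)$ is concentrated in degree $d$, and $2a=n+1$. This happens for no $a$ if $n$ is even, and for at most one $a$ if $n$ is odd.

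If $c_{j_a}$ has rational average index, then $\hi_{j_a}$ is rational. By (d) and the choice of $\ep$, we get $\hi(\gamma_a)=d$ and so $L(\gamma_a)=k$. The $n-2$ lengths $L(\gamma_2),\dots,L(\gamma_{n-1})$ are distinct, so at most one of them equals $k$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:odd}]
We may assume (F). Since $n$ is odd, every covering transformation has degree one by the Lefschetz formula, and is therefore homotopic to the identity. So $\Gamma$ acts trivially on $H^*(\Lm)$. It also acts on $\cH^*(X_\pm)$, because this is the kernel of the restriction of $H^*_{S^1}(X_\pm)$ to any constant loop. As $p>\#\Gamma$, taking invariants is exact. In particular we may choose $\beta$, and hence $\theta$, to be invariant.

By \eqref{theta}, $u^{(n-3)/2}\theta$ is a nonzero invariant class in $H^d_{S^1}(X_+,X_-)$, and its image in $\cH^d(X_+)$ is zero. Next, $k\in\cI$. The invariant class $\psi b_k\in\cH^d(X_+)$ is nonzero, because $\Delta b_k=k\,a_k\ne0$ on $X_+$. It vanishes on $X_-$, because $k\notin B(k-\ep)$. So it comes from an invariant class in $H^d_{S^1}(X_+,X_-)$. Thus the invariant part of this group has dimension at least $2$.

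For each $j$, the invariant part of the sum of $\oC^d$ over the translates of $\tc_j^{\,m_j}$ embeds in $\oC^d(\tc_j^{\,m_j})$. By \eqref{morse} we get $\sum_j\dim\oC^d(\tc_j^{\,m_j})\ge2$. Lemma \ref{l:carriers} supplies classes in $n-1$ further degrees. Hence
\[
\sum_{j=1}^r\dim\oC^*(\tc_j^{\,m_j})\ge n+1 .
\]
If $r=n$, one of the summands is at least $2$. The corresponding geodesic has nullity at least $2$ by Proposition \ref{p:local}(ii). Its projection to $M$ is an iterate of $c_j$ with the same nullity.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:index}]
The three proofs above used \eqref{pinch} only to obtain the condition stated in this theorem.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{Ano} D. V. Anosov, Geodesics in Finsler geometry. Proc. ICM (Vancouver, 1974), Vol. 2, 293--297.
\bibitem{BaL} V. Bangert and Y. Long, The existence of two closed geodesics on every Finsler 2-sphere. Math. Ann. 346 (2010), 335--366.
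\bibitem{Bot} R. Bott, On the iteration of closed geodesics and the Sturm intersection theory. Comm. Pure Appl. Math. 9 (1956), 171--206.
\bibitem{Bre} G. Bredon, Introduction to Compact Transformation Groups. Academic Press, 1972.
\bibitem{Cha} K. C. Chang, Infinite Dimensional Morse Theory and Multiple Solution Problems. Birkh\"auser, 1993.
\bibitem{CDZ} Z. Chen, S. Deng and H. Zhang, Infinitely many closed geodesic images on simply connected compact rank-one symmetric spaces. arXiv:2610.21054.
\bibitem{CGG} E. \c Cineli, V. L. Ginzburg and B. Z. G\"urel, Closed orbits of dynamically convex Reeb flows: towards the HZ- and multiplicity conjectures. arXiv:2410.13093.
\bibitem{DoD} G. Dong and H. Duan, Multiplicity and non-hyperbolicity of closed geodesics on pinched Finsler spheres. arXiv:2611.39404.
\bibitem{Dua} H. Duan, Non-hyperbolic closed geodesics on positively curved Finsler spheres. arXiv:1508.05577.
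\bibitem{DLW} H. Duan, Y. Long and W. Wang, The enhanced common index jump theorem for symplectic paths and non-hyperbolic closed geodesics on Finsler manifolds. Calc. Var. Partial Differential Equations 55 (2016), Art. 145.
\bibitem{DQX} H. Duan, Z. Qi and D. Xie, Local homology and closed Reeb orbits on fiberwise star-shaped hypersurfaces in $T^*S^n$. arXiv:2603.07894.
\bibitem{DuX} H. Duan and D. Xie, On the minimal number of closed geodesics on positively curved Finsler spheres. arXiv:2406.15705.
\bibitem{Goo} T. Goodwillie, Cyclic homology, derivations, and the free loopspace. Topology 24 (1985), 187--215.
\bibitem{GoH} M. Goresky and N. Hingston, Loop products and closed geodesics. Duke Math. J. 150 (2009), 117--209.
\bibitem{GrM} D. Gromoll and W. Meyer, Periodic geodesics on compact Riemannian manifolds. J. Differential Geom. 3 (1969), 493--510.
\bibitem{HiR} N. Hingston and H.-B. Rademacher, Resonance for loop homology of spheres. J. Differential Geom. 93 (2013), 133--174.
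\bibitem{Kat} A. B. Katok, Ergodic perturbations of degenerate integrable Hamiltonian systems. Izv. Akad. Nauk SSSR Ser. Mat. 37 (1973), 539--576.
\bibitem{Liu} H. Liu, The optimal lower bound estimation of the number of closed geodesics on Finsler compact space form $S^{2n+1}/\Gamma$. arXiv:1712.07000.
\bibitem{Lod} J.-L. Loday, Cyclic Homology. Springer, 1992.
\bibitem{Lon} Y. Long, Index Theory for Symplectic Paths with Applications. Birkh\"auser, 2002.
\bibitem{LoZ} Y. Long and C. Zhu, Closed characteristics on compact convex hypersurfaces in $\R^{2n}$. Ann. of Math. 155 (2002), 317--368.
\bibitem{Men} L. Menichi, String topology for spheres. Comment. Math. Helv. 84 (2009), 135--157.
\bibitem{OAI} OpenAI, Infinitely many closed geodesic images on every Riemannian sphere. Preprint, September 2026, github.com/openai/math.
\bibitem{Rad1} H.-B. Rademacher, Morse-Theorie und geschlossene Geod\"atische. Bonner Math. Schriften 229, 1992.
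\bibitem{Rad2} H.-B. Rademacher, The Fadell--Rabinowitz index and closed geodesics. J. London Math. Soc. 50 (1994), 609--624.
\bibitem{Rad3} H.-B. Rademacher, A sphere theorem for non-reversible Finsler metrics. Math. Ann. 328 (2004), 373--387.
\bibitem{Rad4} H.-B. Rademacher, Existence of closed geodesics on positively curved Finsler manifolds. Ergodic Theory Dynam. Systems 27 (2007), 957--969.
\bibitem{Wan1} W. Wang, On a conjecture of Anosov. Adv. Math. 230 (2012), 1597--1617.
\bibitem{Wan2} W. Wang, Multiple closed geodesics on positively curved Finsler manifolds. arXiv:1803.08350.
\bibitem{Zil} W. Ziller, Geometry of the Katok examples. Ergodic Theory Dynam. Systems 3 (1983), 135--157.
\end{thebibliography}

\end{document}
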